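# Gibbs perturbed lattices with arbitrary moves and long-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that stationary Gibbs perturbed lattices exist for every law of the moves, with no moment or support assumption. The interaction may be many-body and of infinite range, may have a hard core, and may contain a Riesz term of any exponent $s\ge d-2$, Coulomb included. For Gaussian moves we find the exact threshold: in every dimension, the Riesz model exists if and only if $s>-2$. We also prove that Gaussian models with smooth nonnegative short-range pair potentials are hyperuniform at every temperature when $d\le4$.

## 1. Previous results

A Gibbs perturbed lattice has one particle at $i+X_i$ for each site $i$ of a lattice. The moves $X_i$ are a priori independent with law $Q$, and are reweighted by a Hamiltonian $H$ of the particle positions. Coeurjolly and Renaud Chan [CR] introduced the model. To my knowledge, their Theorem 1 is the best existence result for it. For stable, non-degenerate, hereditary, translation-invariant $H$, it gives an invariant Gibbs measure when

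- $H$ has finite range and $Q$ has an exponential moment, or
- $H$ is a pair interaction, integrable and monotone at infinity, and $Q$ has bounded support.

This excludes heavy-tailed moves, the Lennard-Jones interaction with Gaussian moves, and every non-integrable interaction.

Using [DFHL], they also obtain hyperuniform examples for $d\le2$. For $d\ge3$, arbitrarily small dependent moves can destroy hyperuniformity [DFHL]. The general positive results there assume independence or mixing [GS, LK].

For gases with no underlying lattice, existence for stable infinite-range interactions is proved in [DV1]. Canonical DLR equations are known for Riesz gases with $d-1<s<d$ [DV2], with $s=0$ and $d=1,2$ [DHLM, L], and with $-1<s<0$ and $d=1$ [P]. These results concern a different model.

We use the entropy method [G, DV1], Ewald's splitting, and the idea from [DHLM] of defining only the energy of moving particles. Monotone cutoffs are also used for the pressure of lattice dipoles in [Dip]. Section 7 uses the classical Irving–Kirkwood representation of pair forces by a stress.

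## 2. Definitions and results

Let $L\subset\mathbb R^d$ be a lattice with basis $e_1,\dots,e_d$ and fundamental cell $D$, scaled so that $|D|=1$. Put $\Lambda_n=\{\sum n_je_j:|n_j|\le n\}\subset L$ and $L^*=\{\kappa:\kappa\cdot L\subset2\pi\mathbb Z\}$. We write $B_r$ for the centred ball and $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx$.

For $x\in(\mathbb R^d)^L$ and $A\subset L$, let $y_i=i+x_i$, $\gamma_A=\sum_{i\in A}\delta_{y_i}$ and $\gamma=\gamma_L$. *Invariant* means invariant under the shifts $\tau_i$, $i\in L$. If $X$ has an invariant law and $U$ is independent and uniform on $D$, the translate $\Gamma$ of $\gamma(X)$ by $U$ is stationary.

### Short-range Hamiltonians

A counting measure $\zeta$ is *$M$-tempered* if $\zeta(B_r)\le Mr^d$ for all $r\ge1$. Let $H$ be a measurable map from finite counting measures to $(-\infty,\infty]$, with $H(0)=0$. When $H(\zeta)<\infty$, put $h(\eta|\zeta)=H(\eta+\zeta)-H(\zeta)$. We use the convention $|\infty-\infty|=0$.

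Call $H$ **regular** if, for some $C_0,\varepsilon>0$:

1. $H(\zeta)\ge-C_0\,\zeta(\mathbb R^d)$.
2. $H(\gamma_\Lambda(x))\le C_0|\Lambda|$ whenever $\Lambda$ is finite and all $|x_i|\le\varepsilon$.
3. $H$ is translation invariant, and $H(\zeta)=\infty$ implies $H(\zeta+\delta_z)=\infty$.
4. For each $M$, $\sup|h(\delta_0|\zeta)-h(\delta_0|\zeta')|\to0$ as $R\to\infty$. The supremum is over finite $M$-tempered $\zeta,\zeta'$ of finite energy that agree on $B_R$.

Conditions 1–3 are the standing assumptions of [CR]. A Hamiltonian on sets is extended by ignoring multiplicities.

Condition 4 holds in both cases of [CR]. This is clear for finite range. Write $H_\phi$ for the Hamiltonian of an even pair potential $\phi$. If $|\phi(y)|\le\psi(|y|)$ for large $|y|$ with $\psi$ nonincreasing, summing over dyadic shells bounds the supremum by $CM\int_{R/2}^\infty\psi(r)r^{d-1}dr$. Sums of regular Hamiltonians are regular.

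Call $\zeta$ *admissible* if it is tempered and all its finite subconfigurations have finite energy. Adding the points of $\eta$ one at a time, conditions 3 and 4 show that $h(\eta|\zeta):=\lim_Rh(\eta\,|\,\zeta|_{B_R})$ exists for admissible $\zeta$. They also give, for all $M,N,r$,
$$\sup|h(\eta|\zeta)-h(\eta|\zeta')|\to0\qquad(R\to\infty).\tag{2.1}$$
Here $\eta$ has at most $N$ points, all in $B_r$, and $\zeta,\zeta'$ are admissible, $M$-tempered and equal on $B_R$. By (2.1) and condition 1, $h(\cdot|\zeta)$ is bounded below on such $\eta$.

As in [CR], a **Gibbs measure for $H$** is an invariant law under which $\gamma$ is almost surely admissible and, for each finite $\Delta\subset L$, the law of $X_\Delta$ given $X_{\Delta^c}$ is proportional to
$$e^{-h(\gamma_\Delta(u)|\gamma_{\Delta^c})}\,Q^\Delta(du).$$
"Proportional" always includes that the total mass lies in $(0,\infty)$.

### Riesz interactions

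Fix $\beta>0$ and $s\in\mathbb R$, and put $\alpha=d-s$. Let $g(x)$ be $\beta|x|^{-s}$, $-\beta\log|x|$ or $-\beta|x|^{-s}$, according as $s>0$, $s=0$ or $s<0$. The Coulomb case is $s=d-2$.

For an even $\chi\in C_c^\infty$ equal to $1$ near $0$, define the truncation
$$g^R(x)=R^{-s}(\chi g)(x/R).$$
For $s\ne0$ this is simply $\chi(x/R)g(x)$.

We split off the singularity at the origin. Let $p_t$ be the heat kernel, with $\hat p_t=e^{-t|\xi|^2}$. For $s>-2$, scaling gives a constant $c>0$ with $\nabla g=c\int_0^\infty t^{\alpha/2-1}\nabla p_t\,dt$ away from $0$. Put
$$\varphi=c\int_0^1t^{\alpha/2-1}p_t\,dt,\qquad g_\infty=g-\varphi.$$
Then $\varphi$ is positive with Gaussian decay, and $g_\infty$ extends smoothly to $0$. For $s\le-2$ put $\varphi=0$ and $g_\infty=g$. The Hamiltonian $H'=H+H_\varphi$ is regular. Denote its conditional energy by $h'$.

A **Gibbs measure for $H+H_g$** is an invariant law with the following properties. The configuration $\gamma$ is almost surely $H'$-admissible. For each finite $\Delta$, the limit
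$$V_\Delta(z)=\lim_{R\to\infty}\big[(g^R-\varphi)*\gamma_{\Delta^c}(z)-(g^R-\varphi)*\gamma_{\Delta^c}(0)\big]\tag{2.2}$$
exists in probability, locally uniformly in $z$, and does not depend on $\chi$. Finally, the law of $X_\Delta$ given $X_{\Delta^c}$ is proportional to
$$e^{-h'(\gamma_\Delta(u)|\gamma_{\Delta^c})-W_\Delta(u)}\,Q^\Delta(du),\tag{2.3}$$
where, with $z_i=i+u_i$,
$$W_\Delta(u)=\sum_{\{i,j\}\subset\Delta}g_\infty(z_i-z_j)+\sum_{i\in\Delta}V_\Delta(z_i).$$
Up to normalization, the weight in (2.3) is the limit of the ordinary Gibbs weights of $H+H_{g^R}$.

### Results

**Theorem 1.** Let $d\ge1$, let $H$ be regular, and let $Q$ be any probability measure on $\mathbb R^d$.

(a) There is a Gibbs measure for $H$.

(b) For every $\beta>0$ and $s\ge d-2$, there is a Gibbs measure for $H+H_g$.

Part (a) already contains [CR, Theorem 1] and removes all its assumptions on $Q$.

Call $H$ **soft** if there are $C$ and an integrable $\psi\ge0$ such that
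$$-C\le h(\delta_z|\zeta)\le C+\psi*\zeta(z)$$
for all $z$ and all finite $\zeta$ of finite energy. Examples are $H=0$, the Strauss interaction without hard core, and the area interaction.

**Theorem 2.** Let $d\ge1$, $\beta>0$ and $Q=N(0,\sigma^2I)$, and let $H$ be regular and soft. A Gibbs measure for $H+H_g$ exists if and only if $s>-2$. Non-existence for $s\le-2$ holds for every regular $H$ and every atomless $Q$.

Recall that $\Gamma$ is *hyperuniform* if $\operatorname{Var}\Gamma(B_R)=o(R^d)$.

**Theorem 3.**

(a) The measures constructed in Theorems 1(b) and 2 satisfy $\operatorname{Var}\Gamma(B_R)=o(R^{d+s})$ if $-1<s<d$, and $\operatorname{Var}\Gamma(B_R)=O(R^{d-1})$ if $s\le-1$. In particular, they are hyperuniform when $s\le0$.

(b) Let $Q=N(0,\sigma^2I)$, and let $\phi\ge0$ be an even Schwartz function with $\phi(0)>0$. Every Gibbs measure for $H_\phi$ is hyperuniform if $d\le4$, and satisfies $\operatorname{Var}\Gamma(B_R)=O(R^{d-1})$ if $d\le3$.

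Part (b) needs no smallness, uniqueness or mixing assumption. I do not settle existence in the range $-2<s<d-2$ for non-Gaussian moves or for hard cores.

## 3. Compactness and closure

Let $\mathcal P_C$ be the set of invariant laws $P$ with $\mathrm{KL}(P_{\Lambda_m}|Q^{\Lambda_m})\le C|\Lambda_m|$ for all $m\ge0$. For $P\in\mathcal P_C$ and an event $E$ depending on $\Lambda_m$, the entropy inequality gives
$$P(E)\le\frac{C|\Lambda_m|+\log2}{\log(1/Q^{\Lambda_m}(E))}.\tag{3.1}$$
Hence $X_0$ is tight on $\mathcal P_C$. By lower semicontinuity of entropy, $\mathcal P_C$ is weakly compact.

**Lemma 4.** Under any invariant law:

(a) $\mathbf E\int f\,d\gamma_A=\mathbf E\sum_{j\in A}f(j+X_0)$ for $f\ge0$. In particular $\mathbf E\gamma(D)=1$.

(b) $\gamma$ is $M$-tempered with probability at least $1-C_L/M$.

(c) If $f\ge0$ is bounded and decays rapidly, then $\mathbf E\int f\,d\gamma_{\Lambda_m^c}\to0$ as $m\to\infty$, uniformly on $\mathcal P_C$.

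*Proof.* Part (a) holds because the $X_j$ are identically distributed. Part (b) is Wiener's maximal ergodic inequality for $(\gamma(i+D))_{i\in L}$. For (c), the functions $x\mapsto\sum_{j\notin\Lambda_m}f(j+x)$ are uniformly bounded and tend to $0$ locally uniformly. Now use (a) and the tightness of $X_0$. ∎

For random sets, write $A^n\to L$ if $\mathbf P(\Lambda_m\subset A^n)\to1$ for every $m$. Suppose that $X^n\Rightarrow X$ with laws in $\mathcal P_C$, that $A^n\to L$, and that $f$ is Schwartz. Since $f*\gamma_{\Lambda_m}$ is continuous in $x$, part (c) gives
$$f*\gamma_{A^n}(X^n)\Rightarrow f*\gamma(X)\quad\text{in }C(\mathbb R^d).\tag{3.2}$$
This holds jointly with any variables that converge jointly with $X^n$. Function spaces carry their locally uniform topologies.

Fix a regular $H$ and a finite $\Delta$. For $W\in C((\mathbb R^d)^\Delta)$, put
$$\nu^A(du)=e^{-h(\gamma_\Delta(u)|\gamma_{A\setminus\Delta})-W(u)}\,Q^\Delta(du).$$
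Call a random triple $(X,W,A)$ *Gibbsian* if $\gamma_A$ is almost surely admissible and, on $\{\Delta\subset A\}$, the law of $X_\Delta$ given $(X_{\Delta^c},W,A)$ is proportional to $\nu^A$.

**Lemma 5.** Suppose that the triples $(X^n,W^n,A^n)$ are Gibbsian, the laws of $X^n$ lie in $\mathcal P_C$, $A^n\to L$, and $(X^n,W^n)\Rightarrow(X,W)$. Then $(X,W,L)$ is Gibbsian.

*Proof.* Let $\Psi(x,W)$ be bounded, measurable, local in $x$, and continuous in $W$ uniformly over $x$. We first show that
$$\mathbf E\Psi(X^n,W^n)\to\mathbf E\Psi(X,W).\tag{3.3}$$
Take an almost surely convergent Skorokhod coupling. By Lusin's theorem and (3.1), $f(X^n)\to f(X)$ in probability for every bounded measurable local $f$. Apply this to $\Psi(\cdot,W_j)$, where the $W_j$ form a fine finite net of a compact set carrying most of the law of $W$. This proves (3.3). In particular $H(\gamma_{\Lambda_m}(X))<\infty$ almost surely for all $m$, so $\gamma(X)$ is admissible.

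Fix $K=B_r^\Delta$ and a local $f$ with $|f|\le1$. Define
$$\pi^Af=\nu^A(K)^{-1}\int_Kf(u,x_{\Delta^c})\,\nu^A(du).$$
Set this to $0$ if $\gamma_{A\setminus\Delta}$ is inadmissible or $\nu^A(K)=0$. The mass $\nu^A(K)$ is finite because the energy is bounded below on $K$. Changing the energy by at most $t$ on $K$ changes $\pi^Af$ by at most $e^{2t}-1$.

For bounded continuous $\Phi$, the hypothesis gives
$$\mathbf E\big[1_{\Delta\subset A^n}\,\Phi(W^n)\,1_K(X^n_\Delta)\,(f-\pi^{A^n}f)\big]=0.$$
Given $t>0$, choose $M$ by Lemma 4(b), then $R$ by (2.1), then $m$ by Lemma 4(c) applied to $1_{B_R}$. For all large $n$ we obtain
$$|\pi^{A^n}f-\pi^{\Lambda_m}f|\le e^{2t}-1$$
with probability at least $1-t$. The same holds for $\pi^Lf$ under the limit law. Apply (3.3) with $\pi^{\Lambda_m}f$ and let $t\to0$. This yields
$$\mathbf E\big[\Phi(W)\,1_K(X_\Delta)\,(f-\pi^Lf)\big]=0.$$

Let $\mu$ be the law of $X_\Delta$ given $(X_{\Delta^c},W)$. By a monotone class argument, the following holds almost surely for every integer $r$: if $\mu(K)>0$, then $\nu^L(K)>0$ and $\mu(\cdot|K)=\nu^L(\cdot|K)$. The ratio $Z=\nu^L(K)/\mu(K)\in(0,\infty)$ is therefore the same for all large $r$. Hence $\nu^L=Z\mu$. ∎

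### Proof of Theorem 1(a)

Let $\mu_n=Z_n^{-1}e^{-H(\gamma_{\Lambda_n})}Q^{\Lambda_n}$. Choose a ball $K_0$ of radius $\varepsilon$ with $Q(K_0)>0$. Conditions 2 and 3 give
$$-\log Z_n\le\big(C_0-\log Q(K_0)\big)|\Lambda_n|.$$
By condition 1,
$$\mathrm{KL}(\mu_n|Q^{\Lambda_n})=-\mathbf E_{\mu_n}H-\log Z_n\le C|\Lambda_n|.\tag{3.4}$$

Tile $L$ by the translates of $\Lambda_n$ under $(2n+1)L$. Put independent samples of $\mu_n$ on the tiles to get a field $Y$. Let $I$ be independent and uniform on $\Lambda_n$, and set
$$X^n_j=Y_{j+I},\qquad A^n=\Lambda_n-I.$$
The law of $X^n$ is invariant, $A^n\to L$, and $(X^n,0,A^n)$ is Gibbsian for every $\Delta$.

By convexity, the relative entropy of $X^n_{\Lambda_m}$ is at most $|\Lambda_n|^{-1}$ times the sum over $i\in L$ of the relative entropies of $\mu_n$ restricted to $(\Lambda_m+i)\cap\Lambda_n$. The translates of $\Lambda_m$ form $|\Lambda_m|$ tilings of $L$. By superadditivity, each tiling contributes at most (3.4). So the laws of $X^n$ lie in $\mathcal P_C$, and Lemma 5 applies along a convergent subsequence. ∎

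## 4. Cutting off low frequencies

Assume $s>-2$. Away from $\xi=0$, the Fourier transform of $g_\infty$ is
$$G(\xi)=c\int_1^\infty t^{\alpha/2-1}e^{-t|\xi|^2}dt.$$
Since $s>-2$, we have $\int|\xi|^2G\,d\xi<\infty$.

Choose a smooth even $\theta$ with $1_{B_{1/2}}\le\theta\le1_{B_1}$. Put $\theta_k=\theta(2^k\cdot)$, and let $\hat\Theta_k=\theta_k$. Define Schwartz functions by
$$g_0=0,\qquad\hat g_k=(1-\theta_k)G\quad(k\ge1).$$
The $\hat g_k$ increase with $k$. Since $\theta_l\theta_k=\theta_k$ for $k>l$,
$$g_k-g_l=\Theta_l*g_k\qquad(k>l\ge1).\tag{4.1}$$
By dominated convergence, $\nabla g_k\to\nabla g_\infty$ locally uniformly. Fourier inversion and Poisson summation give, uniformly in $k$ and $z$,
$$0\le g_k(0)-g_k(z)\le C|z|^2,\qquad\Big|\sum_{j\in L}g_k(j+z)\Big|\le\sum_{\kappa\in L^*\setminus0}G(\kappa)<\infty.\tag{4.2}$$

Put
$$\mathcal E_k(\zeta)=\tfrac12\iint g_k(y-y')\,\zeta(dy)\zeta(dy'),\qquad H_k=H'+\mathcal E_k.$$
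Then $0\le\mathcal E_k\le\mathcal E_{k+1}$, and $H_k$ is regular.

For an invariant random field $Y$ on $\mathbb R^d$, write $\|Y\|_p^p=\mathbf E\int_D|Y|^p$.

**Proposition 6.** There are a constant $C$, a bounded nondecreasing sequence $(\lambda_k)_{k\ge0}$, and Gibbs measures $P_k\in\mathcal P_C$ for $H_k$ such that, under $P_k$,
$$\|f*\gamma\|_2^2\le2(\lambda_k-\lambda_l)\quad\text{if }l<k,\ f\text{ is Schwartz and }|\hat f|^2\le\hat g_k-\hat g_l,\tag{4.3}$$
$$\|f*\gamma\|_2\le C_f\quad\text{if }f\in C_c^\infty,\text{ with }C_f\text{ independent of }k.\tag{4.4}$$

*Proof.* Repeat the last construction for $H_k$, and put $\lambda_{n,k}=-|\Lambda_n|^{-1}\log Z_{n,k}$. This is nondecreasing in $k$ and at least $-C_0$.

Let $K_0$ be the ball associated with $H'$. For independent moves $Y_i$ of law $Q(\cdot|K_0)$, the mean of $|\Lambda_n|^{-1}\mathcal E_k(\gamma_{\Lambda_n})$ converges to
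$$\tfrac12\mathbf E\Big[g_k(0)-g_k(Y_0-Y_{e_1})+\sum_{j\in L}g_k(j+Y_0-Y_{e_1})\Big].$$
By (4.2) this is bounded in $k$. Jensen's inequality therefore bounds $\limsup_n\lambda_{n,k}$ uniformly in $k$.

Along one diagonal subsequence, for every $k$, the numbers $\lambda_{n,k}$ converge to some $\lambda_k$, and the laws of $X^n$ converge to a Gibbs measure $P_k$. By (3.4), all $P_k$ lie in a single $\mathcal P_C$.

Since $Z_{n,l}/Z_{n,k}=\mathbf E_{\mu_{n,k}}e^{\mathcal E_k-\mathcal E_l}$, Jensen's inequality also gives
$$\mathbf E_{\mu_{n,k}}(\mathcal E_k-\mathcal E_l)\le|\Lambda_n|(\lambda_{n,k}-\lambda_{n,l}).$$
For $f$ as in (4.3) and finite $\zeta$, Plancherel's theorem gives $\int|f*\zeta|^2\le2(\mathcal E_k-\mathcal E_l)(\zeta)$. Averaging over $I$ gives
$$\mathbf E\int_D|f*\gamma_{A^n}|^2\le|\Lambda_n|^{-1}\mathbf E_{\mu_{n,k}}\int_{\mathbb R^d}|f*\gamma_{\Lambda_n}|^2.$$
Now (3.2) and Fatou's lemma prove (4.3).

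The same argument proves (4.4). Indeed, $\varphi$ is bounded away from zero on bounded sets, so
$$\int|f*\zeta|^2\le C_f\big(\zeta(\mathbb R^d)+H_\varphi(\zeta)\big).$$
Nonnegativity of entropy in (3.4) gives $\mathbf E_{\mu_{n,k}}H_\varphi\le(C_0+\lambda_{n,k})|\Lambda_n|$. ∎

## 5. Removing the cutoff

Put $F_k=\nabla g_k*\gamma$. As $k\to\infty$, distant particles may leave behind a constant random force $b$. The next proposition shows that, under an $L^1$ bound, this is the only obstruction.

We use three standard facts about invariant fields.

- *Young's inequality:* $\|K*Y\|_1\le\|K\|_{L^1}\|Y\|_1$ and $\|K*\gamma\|_1\le\|K\|_{L^1}$.
- *Sobolev's inequality:* $\mathbf E\sup_{B_r}|Y|\le C_r\sum_{|a|\le d+1}\|\partial^aY\|_1$.
- *The mean ergodic theorem:* let $\|Y\|_1<\infty$, $K\in L^1$ and $K_R=R^{-d}K(\cdot/R)$. Then $K_R*Y\to(\int K)\bar Y$ in $\|\cdot\|_1$. Here $\bar Y$ is the conditional expectation of $\int_DY$ given the invariant $\sigma$-field.

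**Proposition 7.** Suppose that
$$\sup_k\mathbf E_{P_k}\int_D|F_k|<\infty.\tag{5.1}$$
Then, along a subsequence, the law of $(X,F_k)$ under $P_k$ converges to that of an invariant pair $(X,F)$ with $\|F\|_1<\infty$. Put $b=\bar F$. Under the limit law:

(i) $F_l\to F-b$ in $\|\cdot\|_1$.

(ii) The limits (2.2) exist, and $\nabla V_\Delta=F-b-\nabla g_\infty*\gamma_\Delta$.

(iii) $\gamma$ is $H'$-admissible, and the law of $X_\Delta$ given $(X_{\Delta^c},b)$ is proportional to (2.3) multiplied by $\exp(-b\cdot\sum_{i\in\Delta}u_i)$.

*Proof.* By (4.1), $F_k=F_1+\Theta_1*F_k$ for $k>1$. So each derivative of $F_k$ is bounded in $\|\cdot\|_1$ under $P_k$, uniformly in $k$. Sobolev's inequality gives tightness in $C^\infty(\mathbb R^d)$. Take a convergent subsequence. By Fatou's lemma, $\|F\|_1<\infty$.

*(i)* For fixed $l\ge1$, the identity $F_k-F_l=\Theta_l*F_k$ passes to the limit. For $F_l$, use (3.2). For the convolution, restrict the integral to $B_\rho$. The expected error at any point is at most $C\int_{B_\rho^c}|\Theta_l|$, uniformly in $k$ and in the limit. Thus $F-F_l=\Theta_l*F$, which tends to $b$ by the ergodic theorem.

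*(ii)* Put $F^\circ=F-b$ and $Y_R=\nabla(g^R-\varphi)*\gamma$. On any fixed compact set, $\nabla(g^R-\varphi)=\nabla g_\infty$ for large $R$. So it suffices to prove that $Y_R\to F^\circ$ locally uniformly in probability.

First let $s\ge d$. Then $\nabla(g^R-\varphi)\to\nabla g_\infty$ in $L^1$, together with all derivatives. Also $\nabla g_l=\nabla g_\infty-\Theta_l*\nabla g_\infty\to\nabla g_\infty$ in $L^1$, because $\int\nabla g_\infty=0$. Young's and Sobolev's inequalities and (i) give the claim.

Now let $s<d$. Then $\varphi\in L^1$, and $\hat g=\hat\varphi+G=c'|\xi|^{-\alpha}$ away from $0$, with $c'>0$. Define $K$ by
$$\hat K(\xi)=1-|\xi|^\alpha\,\widehat{\chi g}(\xi)/c'.$$
For $\xi\ne0$ this equals $|\xi|^\alpha\widehat{(1-\chi)g}(\xi)/c'$. Since $(1-\chi)g$ is a smooth symbol, $\hat K$ and its derivatives decay rapidly at infinity. Hence $\hat K$ is a Schwartz function plus $|\xi|^\alpha$ times a $C_c^\infty$ function. The dyadic piece of the second term at $|\xi|\asymp2^{-j}$ has an inverse transform of $L^1$ norm $O(2^{-j\alpha})$. Since $\alpha>0$, the kernel $K$ is integrable. The same argument applies to its derivatives.

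By scaling, $\widehat{g^R}=(1-\hat K_R)(\hat\varphi+G)$ away from $0$. Multiplying by $1-\theta_l$ gives
$$(\delta_0-\Theta_l)*Y_R=F_l-K_R*F_l-(\delta_0-\Theta_l)*\nabla K_R*\varphi*\gamma.$$
Let $l\to\infty$. In the two terms containing $\Theta_l$, move the gradient onto $\Theta_l$. These terms vanish in the limit because $\|\nabla\Theta_l\|_{L^1}\to0$. By (i),
$$Y_R-F^\circ=-K_R*F^\circ-\nabla K_R*\varphi*\gamma.$$
The first term tends to $0$ in $\|\cdot\|_1$, because $\overline{F^\circ}=0$. Its derivatives, and the second term with all its derivatives, are $O(1/R)$ by Young's inequality. Sobolev's inequality proves (ii).

*(iii)* With $z_i=i+u_i$, define
$$W^k(u)=\sum_{\{i,j\}\subset\Delta}\big(g_k(z_i-z_j)-g_k(0)\big)+\sum_{i\in\Delta}\int_0^1z_i\cdot(F_k-\nabla g_k*\gamma_\Delta)(tz_i)\,dt.$$
This is determined by $X_{\Delta^c}$. Under $P_k$, the triple $(X,W^k,L)$ is Gibbsian for $H'$.

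By (ii), $W^k$ converges jointly with $X$ to $W_\Delta+b\cdot\sum z_i$ plus a deterministic constant. By (2.2), $W_\Delta$ is a function of $X_{\Delta^c}$. So conditioning on $X_{\Delta^c}$ and this limit is the same as conditioning on $(X_{\Delta^c},b)$. Lemma 5 finishes the proof. ∎

## 6. Proofs of Theorems 1(b) and 2

### Arbitrary moves, $s\ge d-2$

Here $\alpha\le2$, so $|\xi|^2G\le c$. Therefore $f=c^{-1/2}\partial_j(g_k-g_l)$ satisfies the hypothesis of (4.3). Under $P_k$,
$$\|F_k-F_l\|_2^2\le2dc\,(\lambda_k-\lambda_l).$$
Taking $l=0$ gives (5.1). Put $\lambda_\infty=\lim\lambda_k$. Under the limit law of Proposition 7, (3.2) and Fatou's lemma give
$$\|F-F_l\|_2^2\le2dc\,(\lambda_\infty-\lambda_l)\to0.$$
Comparison with (i) shows that $b=0$. By (ii) and (iii), the law of $X$ is a Gibbs measure. This proves Theorem 1(b). ∎

### Gaussian moves, $s>-2$

By Theorem 1 we may assume $s<d$. Then $\varphi$ is nonnegative and integrable, so $H'$ is soft. The softness bounds extend to admissible $\zeta$. We work under $P_k$, with all constants independent of $k$.

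*Step 1: a one-sided bound.* Put
$$\zeta=\gamma_{L\setminus\{0\}},\qquad w(u)=h'(\delta_u|\zeta)+g_k*\zeta(u),\qquad v=g_k*\gamma.$$
Let $Y\sim Q$ be independent of $X$. The conditional law of $X_0$ is $e^{-w}Q/\int e^{-w}dQ$. Therefore
$$\mathbf E\,e^{w(X_0)-w(Y)}\le1.\tag{6.1}$$
Softness and (4.2) give
$$v(X_0)-v(Y)\le\big(w(X_0)-w(Y)\big)_++C+\psi*\gamma(Y)+C|Y-X_0|^2.$$
The $L$-periodization of the Gaussian density is bounded, so Lemma 4(a) gives $\mathbf E\,\psi*\gamma(Y)\le C$. The entropy bound gives $\mathbf E|X_0|^2\le C$. Together with (6.1), this yields
$$\mathbf E\big(v(X_0)-v(Y)\big)_+\le C.\tag{6.2}$$

*Step 2: the other side.* By (4.4), $\mathbf E\gamma(D)^2<\infty$. By invariance and the Cauchy–Schwarz inequality,
$$\sum_j\mathbf E|g_k(y_0-y_j)|=\mathbf E\int_D(|g_k|*\gamma)\,d\gamma<\infty.$$
Positive definiteness of $g_k$ now gives
$$\mathbf Ev(X_0)=\lim_n|\Lambda_n|^{-1}\,\mathbf E\sum_{i,j\in\Lambda_n}g_k(y_i-y_j)\ge0.$$
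Also $|\mathbf Ev(Y)|\le C$, by Lemma 4(a) and (4.2). Combining these bounds with (6.2) gives $\mathbf E|v(X_0)-v(Y)|\le C$. The Gaussian density is bounded below on balls, so
$$\mathbf E\int_{B_r}|v(u)-v(X_0)|\,du\le C_r.$$

*Step 3: proof of (5.1).* Let $\varrho$ be a smooth even probability density supported in $B_1$. Since
$$\varrho*F_k(z)=\int\nabla\varrho(z-u)\,\big(v(u)-v(X_0)\big)\,du,$$
we have $\|\varrho*F_k\|_1\le C$. On $B_{1/2}\supset\operatorname{supp}\theta_1$ we have $\hat\varrho\ge\cos\frac12$. So $\Theta_1$ is the convolution of $\varrho$ with a Schwartz function. The identity $F_k=F_1+\Theta_1*F_k$ proves (5.1).

*Step 4: removing $b$.* Take $(X,b)$ from Proposition 7 and set
$$\tilde X_i=X_i+\sigma^2b.$$
The law of $\tilde X$ is invariant because $b$ is. The limits (2.2) persist under a random translation, and
$$\tilde V_\Delta(z)=V_\Delta(z-\sigma^2b)-V_\Delta(-\sigma^2b).$$
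So the translation preserves the exponential factor in (2.3), up to a factor independent of $u$. It also maps $e^{-b\cdot u}Q(du)$ to a multiple of $Q$.

By (iii), the law of $\tilde X_\Delta$ given $(\tilde X_{\Delta^c},b)$ is proportional to (2.3) for $\tilde X$. This law depends only on $\tilde X_{\Delta^c}$. Hence the law of $\tilde X$ is a Gibbs measure.

### Non-existence for $s\le-2$

Suppose that $Q$ is atomless and $X$ has a Gibbs law. Obtain $X'$ by resampling $X_0$ independently from its conditional law. Then $X'$ has the law of $X$, and $X_0'\ne X_0$ almost surely.

For a basis vector $e$, put $J_i=V_\emptyset(i+e)-V_\emptyset(i)$. By (2.2), $J_i=J_0\circ\tau_i$ almost surely. Approximate $J_0$ in probability by local functions. Their distant translates do not depend on $X_0$, so
$$J_i(X')-J_i(X)\to0\quad\text{in probability as }|i|\to\infty.\tag{6.3}$$

On the other hand, (2.2) gives
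$$\begin{aligned}J_i(X')-J_i(X)&=g(i+e-X_0')-g(i+e-X_0)-g(i-X_0')+g(i-X_0)\\&=-e\cdot\nabla^2g(i)\,(X_0'-X_0)+o(|i|^{-s-2}).\end{aligned}$$
Take $i=ne_1$. Then $\nabla^2g(i)=n^{-s-2}\nabla^2g(e_1)$, the matrix $\nabla^2g(e_1)$ is invertible, and $-s-2\ge0$. So the maximum over $e$ of $|J_i(X')-J_i(X)|$ almost surely has a positive lower limit. This contradicts (6.3) and completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 3

If $\mathbf E\gamma(D)^2<\infty$, the process $\Gamma$ has a positive, translation-bounded spectral measure $S$ [DVJ, Chapter 8]. It satisfies $\operatorname{Var}\Gamma(f)=\int|\hat f|^2dS$ for Schwartz functions and for indicators of balls.

Lemma 4(a) remains true after conditioning on any invariant event. So the empirical intensity is almost surely $1$, and $S(\{0\})=0$.

**Lemma 8.** Suppose $\int_{B_1}|\xi|^{-a}dS<\infty$. Then $\operatorname{Var}\Gamma(B_R)$ is $o(R^{2d-a})$ if $0<a<d+1$, and $O(R^{d-1})$ if $a\ge d+1$.

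*Proof.* Use $|\hat1_{B_R}(\xi)|^2\le CR^{2d}(1+R|\xi|)^{-d-1}$. The region $|\xi|>1$ contributes $O(R^{d-1})$, by translation boundedness. We may assume $a\le d+1$. The remaining region contributes at most
$$CR^{2d-a}\int_{B_1}\frac{(R|\xi|)^a}{(1+R|\xi|)^{d+1}}\,|\xi|^{-a}\,dS.$$
The fraction is bounded, and it tends to $0$ pointwise if $a<d+1$. ∎

### Part (a)

Consider the limit law of Proposition 7. By (3.2) and Fatou's lemma, (4.4) holds for it, so $S$ exists. Likewise, (4.3) with $l=0$ gives $\int|\hat f|^2dS\le C$ whenever $\hat f\in C_c^\infty(\mathbb R^d\setminus0)$ and $|\hat f|^2\le G$. Hence $\int G\,dS<\infty$.

On $B_1$, the function $G$ is bounded below by a positive multiple of $|\xi|^{-\alpha}$. Apply Lemma 8 with $a=\alpha$.

The translation by $\sigma^2b$ in Section 6 does not change the law of $\Gamma$, because $\Gamma$ is stationary conditionally on $b$. ∎

### Part (b)

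*Step 1: $\gamma(D)$ and $X_0$ have all moments.* Put $w=\phi*\gamma_{L\setminus\{0\}}$, and let $Y\sim Q$ be independent of $X$. As in (6.1),
$$\mathbf E\exp\Big(w(X_0)+\frac{|X_0|^2}{4\sigma^2}-w(Y)\Big)=\int e^{|x|^2/4\sigma^2}Q(dx)<\infty.$$
Suppose $\gamma(D)\in L^p$, which is true for $p=1$. Minkowski's inequality gives $w(Y)\in L^p$. The display then gives $w(X_0)\in L^p$ and $|X_0|^2\in L^p$.

Let $B$ be any sufficiently small ball. If $y_j\in B$, then $\gamma(B)\le1+C\sum_{i\ne j}\phi(y_j-y_i)$. By invariance,
$$\mathbf E\gamma(B)^{p+1}=\sum_j\mathbf E\big[1_{y_j\in B}\,\gamma(B)^p\big]\le C\,\mathbf E\big(1+w(X_0)\big)^p<\infty.$$
Induction proves the claim.

Since $1+|j|\le(1+|y_0-y_j|)(1+|X_0|)(1+|X_j|)$, it follows that, for every $N$,
$$\mathbf E|\nabla\phi(y_0-y_j)|^2+\mathbf E|\nabla^2\phi(y_0-y_j)|^2\le C_N(1+|j|)^{-N}.\tag{7.1}$$

*Step 2: the total force has summable correlations.* Put
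$$\omega_i=\sigma^{-2}X_i+\sum_{j\ne i}\nabla\phi(y_i-y_j),$$
which is in $L^2$. It is minus the logarithmic gradient of the conditional Lebesgue density of $X_i$. That density has Gaussian decay. Integrating by parts in $X_i$ gives
$$\mathbf E\,\omega_i\otimes\omega_j=-\mathbf E\,\nabla^2\phi(y_i-y_j)\qquad(j\ne i).$$
By (7.1), for deterministic vectors $a_i$,
$$\mathbf E\Big|\sum_ia_i\cdot\omega_i\Big|^2\le C\sum_i|a_i|^2.\tag{7.2}$$

*Step 3: expansion of a linear statistic.* Choose a real even Schwartz function $f$ with $\hat f=1$ on $\{\frac12\le|\xi|\le1\}$ and $\operatorname{supp}\hat f\subset\{\frac14\le|\xi|\le2\}$. Let $f_R=f(\cdot/R)$ with $R$ large. Put
$$a_i=\nabla f_R(i+U),\qquad M_i=\nabla^2f_R(i+U).$$
Poisson summation gives $\sum_if_R(i+U)=0$. The remainder in the second-order Taylor expansion of $f_R(i+U+X_i)$ is at most
$$CR^{-3}(1+|X_i|)^{d+4}(1+|i|/R)^{-d-1}.$$
Writing $:$ for the entrywise scalar product of matrices, we obtain
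$$\Gamma(f_R)=\sum_ia_i\cdot X_i+\tfrac12\sum_iM_i:(X_i\otimes X_i)+O_{L^2}(R^{d-3}).$$

Substitute $X_i=\sigma^2\omega_i-\sigma^2\sum_{j\ne i}\nabla\phi(y_i-y_j)$ in the first sum. Since $\nabla\phi$ is odd,
$$\sum_{i\ne j}a_i\cdot\nabla\phi(y_i-y_j)=\tfrac12\sum_{i\ne j}(a_i-a_j)\cdot\nabla\phi(y_i-y_j).$$
Moreover,
$$|a_i-a_j-M_i(i-j)|\le CR^{-3}(1+|i-j|)^{d+3}(1+|i|/R)^{-d-1}.$$
Using (7.1), we get
$$\Gamma(f_R)=\sigma^2\sum_ia_i\cdot\omega_i+\sum_iM_i:T_i+O_{L^2}(R^{d-3}),\tag{7.3}$$
where
$$T_i=\tfrac12X_i\otimes X_i-\tfrac{\sigma^2}2\sum_{j\ne i}(i-j)\otimes\nabla\phi(y_i-y_j).$$
The field $T$ is invariant and square integrable.

*Step 4: the spectral bound.* Let $m$ be the sum of the uncentred spectral measures of the entries of $T$. It is a finite measure on $\mathbb R^d/L^*$. Let $m_R$ be the mass it gives to
$$\Big\{\xi:\ \tfrac1{4R}\le\operatorname{dist}(\xi,L^*)\le\tfrac2R\Big\}.$$
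By Poisson summation, $\sum_jM_je^{i\xi\cdot j}$ vanishes outside this set and is $O(R^{d-2})$ on it. Condition on $U$ and apply (7.2) and (7.3). This gives
$$R^{2d}\,S\Big(\tfrac1{2R}\le|\xi|\le\tfrac1R\Big)\le\operatorname{Var}\Gamma(f_R)\le C\big(R^{d-2}+R^{2d-4}m_R+R^{2d-6}\big).$$

The sum of $m_R$ over dyadic $R$ is finite. Summing over dyadic $R$ therefore shows that
$$\int_{B_1}|\xi|^{-a}dS<\infty\qquad\text{for }a=\min(4,d+1).$$
Lemma 8 gives variance $O(R^{d-1})$ for $d\le3$ and $o(R^4)$ for $d=4$. ∎
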